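# The Complexity of Traditional Trust-Region Methods on Smooth Problems with Bounded Iterates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The traditional trust-region Newton method, with exact or Lanczos-based subproblem solutions, is analyzed for nonconvex smooth optimization. Its standard complexity bound for reaching a gradient of norm at most $\epsilon$ is $O(\epsilon^{-2})$, compared with $O(\epsilon^{-3/2})$ for cubic regularization and TRACE. It is shown that if the objective is infinitely differentiable and the iterates are bounded, then the traditional method needs only $O(\epsilon^{-1/2-\tau})$ iterations and Hessian-vector products, for every $\tau>0$. The same iteration bound holds for cubic regularization and inexact TRACE, and the exponent $1/2$ is sharp for all of these methods. On analytic problems whose iterates accumulate at local minimizers, the traditional method has a strictly better worst-case rate in objective value than the other two. The results extend to finite smoothness and to Hilbert space. The main tool is a second-order version of Yomdin's quantitative Sard theorem.

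## 1 Introduction

In the worst case, the traditional trust-region method is no faster than steepest descent: it may need of order $\epsilon^{-2}$ iterations to reduce the norm of the gradient to $\epsilon$. This has prompted the design of methods that need only $O(\epsilon^{-3/2})$ iterations, including adaptive cubic regularization (ARC) [4] and TRACE [9]. Curtis and Wang [10] extended TRACE to allow Lanczos-based subproblem solutions. Their method, I-TRACE, uses $O(\epsilon^{-3/2}\log(1/\epsilon))$ Hessian-vector products, provided that certain matrices generated during the run are uniformly well conditioned.

Curtis and Wang motivate their work by the observation that methods with the better guarantee can perform worse in practice than traditional ones. The standard bounds do not account for this. In this paper, we ask how many iterations these methods can need on one fixed smooth problem on which the iterates remain bounded. The exponent turns out to be neither $2$ nor $3/2$. It is $1/2$, both for the traditional method and for the methods designed to improve on it. No convexity, nondegeneracy, error bound, or Łojasiewicz inequality is assumed.

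### 1.1 Notation, Problem Formulation, and Assumptions

Let $\mathcal H$ be a real Hilbert space, for example $\mathbb R^n$. We consider the problem
$$\min_{x\in\mathcal H} f(x).$$
We write $g=\nabla f$ and $H=\nabla^2f$, and we write $f_k,g_k,H_k$ for the values of $f,g,H$ at the iterate $x_k$. We suppose that $g_k\ne0$ for all $k$, since otherwise the method stops at a stationary point. For $\epsilon\in(0,1/2)$, let
$$K(\epsilon):=\inf\{k:\|g_k\|\le\epsilon\}.$$
The letters $c$ and $C$ denote positive constants that can change from line to line. They may depend on the problem and on the algorithm's parameters, but not on $k$ or $\epsilon$.

The following assumption is in force throughout. In it, $\delta_{\max}>0$ is the largest trust-region radius allowed.

**Assumption 1.1.** The function $f$ is of class $C^p$ for an integer $p\ge3$, and the iterates lie in a closed set $\mathcal X$ with the following properties.

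- (a) The function $f$ is bounded below on $\mathcal X$. Within distance $\delta_{\max}$ of $\mathcal X$, one has $\|H\|\le L$ and $\|D^3f\|\le M$.
- (b) Every sequence in $\mathcal X$ along which $g\to0$ has a convergent subsequence.
- (c) There are $\mu\in(0,L)$ and an integer $\nu\ge0$ such that, for each $x\in\mathcal X$, one has $\langle v,H(x)v\rangle\ge\mu\|v\|^2$ on a closed subspace of codimension at most $\nu$.

We let $d\ge1$ be an integer upper bound on $\dim\ker H(x)$ over the stationary points in $\mathcal X$. By (c), one can take $d\le\max\{1,\nu\}$.

**When $\mathcal H=\mathbb R^n$, conditions (a)–(c) hold whenever the iterates are bounded**, with $\nu=n$ and $d\le n$. In infinite dimensions they hold, for example, on the sublevel sets of $\frac12\|x\|^2+\Phi(Bx)$, where $B$ is a compact linear operator and $\Phi\ge0$ is smooth with derivatives bounded on bounded sets.

### 1.2 Literature review

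Traditional trust-region methods are described in [6, 20]. Their $O(\epsilon^{-2})$ bound is due to Gratton, Sartenaer, and Toint [15], and Cartis, Gould, and Toint showed that it is tight [3, 5]. The $O(\epsilon^{-3/2})$ bound originates with Nesterov and Polyak [19] and is optimal among dimension-free bounds under a Lipschitz Hessian [2]. Trust-region Newton-CG methods can attain $\widetilde O(\epsilon^{-7/4})$ Hessian-vector products [8], and the exponent $7/4$ is now known to be optimal for first-order methods [25]. In the examples behind these lower bounds, either the distance traveled or the dimension grows without bound as $\epsilon\to0$.

For a fixed function, Gratton, Sim, and Toint [16] improved the bounds to $o(\epsilon^{-2})$ and $o(\epsilon^{-3/2})$. They asked whether further refinement is possible for specific methods. Hinder and Jiang [17] showed that such little-$o$ bounds cannot be improved on general Hilbert spaces. Our results give a positive answer under Assumption 1.1.

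Faster rates are known under gradient-domination or Łojasiewicz conditions. Curtis and Robinson [7] analyze regions in which such conditions hold, and Zhou, Wang, and Liang [27] obtain rates for cubic regularization from the Kurdyka–Łojasiewicz inequality. For trust-region methods, see [1, 21] on convergence of the iterates and [22] on superlinear convergence under a Polyak–Łojasiewicz condition. These conditions can fail for $C^\infty$ functions. Even for polynomials, combining Łojasiewicz's inequality with the Cauchy decrease gives the traditional method only the rate of steepest descent, with exponents approaching $1$. In a different direction, specially designed search methods can exploit high smoothness in fixed dimension [26].

Our proofs draw on four existing ideas. Yomdin [24] bounded near-critical values by approximating a function with polynomials on small cubes. Kurdyka [18] studied gradients along a curve selected across level sets. Finite-dimensional reduction near a critical point is used as in Simon [23]. The decay of inverses of banded matrices is due to Demko, Moss, and Smith [11].

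### 1.3 Contributions

The table gives exponents $\alpha$ in iteration bounds of order $\epsilon^{-\alpha}$.

| Goal and setting | Traditional method | I-TRACE, ARC |
|---|---|---|
| $\Vert g\Vert\le\epsilon$, standard bound | $2$ | $3/2$ |
| $\Vert g\Vert\le\epsilon$, $f\in C^p$, upper bound | $\frac12+\frac32\cdot\frac{2d-1}{2p-1}$ | $\frac12+\frac{d-1}{p-1}$ |
| $\Vert g\Vert\le\epsilon$, $f\in C^\infty$, exact worst-case exponent | $1/2$ | $1/2$ |
| $f-f_*\le\epsilon$, $f$ analytic, limit points are local minimizers | between $1/3$ and $3/8$ | at least $1/2$ |

The last three rows are proved here. The second row improves on the first exactly when $p>d$, which is the smoothness threshold in the Morse–Sard theorem. We also show that each iteration needs only $O(\log(1/\epsilon))$ Hessian-vector products, with no assumption on the conditioning of the subproblems.

The traditional method is the difficult case. It may accept a step that decreases $f$ by only about $\|g_k\|^2$, so Yomdin's theorem and the Cauchy decrease give only the exponent $1$. We show that when the predicted decrease is small, the Newton equation has a short approximate solution. We then prove that points with this property occupy a much smaller set of objective values than the size of their gradients would suggest.

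Our constants depend on the problem and may be very large, which is consistent with the dimension-free lower bounds above. Our own lower bounds concern the methods under study, not all possible algorithms.

### 1.4 Organization

Section 2 describes the algorithms. Section 3 proves the upper bounds, and Section 4 gives examples that establish the lower bounds. Section 5 concludes.

## 2 Algorithm Description

Iteration $k$ uses the model
$$m_k(s)=f_k+\langle g_k,s\rangle+\tfrac12\langle s,H_ks\rangle$$
and a finite-dimensional subspace $\mathcal V_k$ containing $g_k$. The step $s_k$ is a global minimizer of $m_k$ over $\{s\in\mathcal V_k:\|s\|\le\delta_k\}$. Let $T_k$ be the compression of $H_k$ to $\mathcal V_k$. By the standard optimality conditions [6], there is $\lambda_k\ge0$ such that
$$A_k:=T_k+\lambda_kI\succeq0,\qquad A_ks_k=-g_k,\qquad \lambda_k(\delta_k-\|s_k\|)=0.\tag{2.1}$$
The residual is $r_k:=g_k+(H_k+\lambda_kI)s_k$, and the predicted reduction is $P_k:=f_k-m_k(s_k)$.

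We treat two variants. In the *exact variant*, $\mathcal V_k=\mathcal H=\mathbb R^n$, so $r_k=0$. In the *Lanczos variant* [14], $\mathcal V_k=\operatorname{span}\{g_k,H_kg_k,\dots,H_k^jg_k\}$, where $j$ is the first index for which the usual forcing condition [20] holds:
$$\|r_k\|\le\min\{\tfrac12\|g_k\|,\ \|g_k\|^{3/2}\}.\tag{2.2}$$

**Algorithm 1 (traditional trust-region method).**

*Parameters:* $0<\eta_1\le\eta_2<1$ and $0<\gamma_1\le\gamma_2<1\le\gamma_3$. *Input:* $x_0$ and $\delta_0\in(0,\delta_{\max}]$.

For $k=0,1,\dots$:

1. Compute $s_k$ and $\rho_k=(f_k-f(x_k+s_k))/P_k$.
2. If $\rho_k\ge\eta_1$, *accept* the step and set $x_{k+1}=x_k+s_k$. Otherwise, *reject* it and set $x_{k+1}=x_k$.
3. Choose
$$\delta_{k+1}\in\begin{cases}[\delta_k,\ \min\{\gamma_3\delta_k,\delta_{\max}\}]&\text{if }\rho_k\ge\eta_2,\\ [\gamma_1\|s_k\|,\ \delta_k]&\text{if }\eta_1\le\rho_k<\eta_2,\\ [\gamma_1\|s_k\|,\ \gamma_2\delta_k]&\text{if }\rho_k<\eta_1.\end{cases}$$

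This includes the textbook rules of [6, Algorithm 6.1.1] and [20, Algorithm 4.1], with a bounded radius and a positive acceptance threshold.

We recall some facts about the Lanczos process. It generates orthonormal vectors $q_0=g_k/\|g_k\|,q_1,\dots$, in which $H_k$ is represented by a tridiagonal matrix. The off-diagonal entries $\beta_1,\beta_2,\dots$ lie in $(0,L]$ until the process breaks down with $\beta_{j+1}=0$. Let $T^{(j)}$ be the block with indices $0,\dots,j$. Suppose that $T^{(j)}+\lambda I\succ0$, that $(T^{(j)}+\lambda I)t=-\|g_k\|e_0$, and that $s=\sum_it_iq_i$. Then [14, Theorem 5.1] and Cramer's rule give
$$\|g_k+(H_k+\lambda I)s\|=\beta_{j+1}|t_j|=\frac{\|g_k\|\,\beta_1\cdots\beta_{j+1}}{\det(T^{(j)}+\lambda I)}.\tag{2.3}$$
In particular, the residual norm is nonincreasing in $\lambda$. Every eigenvector of $T^{(j)}$ has a nonzero first entry, so (2.1) forces $A_k\succ0$ in this variant.

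For comparison, we consider methods whose accepted iterates, numbered consecutively, satisfy
$$f_k-f_{k+1}\ge\eta\|x_{k+1}-x_k\|^3\tag{2.4}$$
and
$$f_k-f_{k+1}\ge c\|g_{k+1}\|^{3/2}\tag{2.5}$$
for some $\eta,c>0$. Condition (2.4) is the acceptance test of TRACE and I-TRACE. Condition (2.5) is proved for I-TRACE in [10, §3.2]. Both hold for ARC under the conditions of its $O(\epsilon^{-3/2})$ analysis [4], which include regularization weights bounded away from zero.

## 3 Convergence and Complexity Analyses

We first derive properties of the steps and radii of Algorithm 1. We then prove the geometric theorem and combine it with these properties.

### 3.1 Preliminary results

The first lemma shows that the Lanczos variant is well posed. It will also bound the cost of each iteration. Set $\kappa=L/\mu$ and $\varrho=(\sqrt\kappa-1)/(\sqrt\kappa+1)$.

**Lemma 3.1.** *Let $i\ge0$ and $\ell\ge1$ be integers. Either the Lanczos process reaches a zero residual at an index below $i+(\nu+1)(\ell+1)$, or there is an index $j$ with $i<j<i+(\nu+1)(\ell+1)$ at which, for every radius, the subproblem solution $s$ and its residual $r$ satisfy*
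$$\|r\|\le2L\kappa\varrho^{\ell-1}\|s\|.$$

*Proof.* Suppose that the process does not break down in this range. Consider the $\nu+1$ blocks of indices
$$\{i+b(\ell+1)+1,\dots,i+b(\ell+1)+\ell\},\qquad b=0,\dots,\nu.$$
No two blocks are adjacent, so the spans of their Lanczos vectors are mutually orthogonal and $H_k$-orthogonal. If every span contained a vector with Rayleigh quotient below $\mu$, these vectors would span a subspace of dimension $\nu+1$ on which all Rayleigh quotients are below $\mu$. This contradicts Assumption 1.1(c). Hence some block $\{a,\dots,j\}$ has a principal submatrix $B$ with $\mu I\preceq B\preceq LI$.

Let $(t,\lambda)$ solve a subproblem at this index $j$, and put $B_\lambda=B+\lambda I$. Rows $a,\dots,j$ of (2.1) read
$$B_\lambda(t_a,\dots,t_j)^T=-\beta_at_{a-1}e_a.$$
The condition number of $B_\lambda$ is at most $\kappa$. A scaled Chebyshev polynomial $\pi$ of degree $\ell-1$ therefore satisfies $\pi(0)=1$ and $\|\pi(B_\lambda)\|\le2\varrho^{\ell-1}$.

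The matrix $(I-\pi(B_\lambda))B_\lambda^{-1}$ is a polynomial of degree at most $\ell-2$ in the tridiagonal matrix $B_\lambda$, so its $(j,a)$ entry vanishes. Thus
$$|(B_\lambda^{-1})_{ja}|\le\|\pi(B_\lambda)B_\lambda^{-1}\|\le2\varrho^{\ell-1}/\mu.$$
It follows that $|t_j|\le2\kappa\varrho^{\ell-1}\|s\|$, and (2.3) completes the proof. ∎

Next we collect basic facts about the predicted reduction.

**Lemma 3.2.** *For every $k$,*
$$2P_k=\langle s_k,A_ks_k\rangle+\lambda_k\delta_k^2\qquad\text{and}\qquad\|g_k\|\le\max\{2P_k/\delta_k,\ \sqrt{2LP_k}\}.\tag{3.1}$$
*If $\rho_k<\eta_2$, then*
$$P_k\le C\|s_k\|^3.\tag{3.2}$$
*If step $k$ is rejected, then $P_{k+1}\le P_k$.*

*Proof.* The identity in (3.1) follows from (2.1). The inequality restates the Cauchy decrease $P_k\ge\frac12\|g_k\|\min\{\delta_k,\|g_k\|/L\}$. If $\rho_k<\eta_2$, then
$$(1-\eta_2)P_k<f(x_k+s_k)-m_k(s_k)\le\tfrac M6\|s_k\|^3,$$
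which gives (3.2).

After a rejection, the model is unchanged and the radius is smaller. On the old subspace, the multiplier does not decrease, so (2.2) still holds by (2.3). Hence $\mathcal V_{k+1}\subseteq\mathcal V_k$ and $P_{k+1}\le P_k$. ∎

Define
$$\omega_k:=\Lambda\big(P_k^{3/4}+P_k/\delta_k\big),\qquad\text{where }\Lambda:=2+(2L)^{3/4}.$$
This definition gives
$$P_k\ge c\min\{\omega_k^{4/3},\ \omega_k\delta_k\}.\tag{3.3}$$
The following lemma shows that when $\omega_k$ is small, the Newton equation has a short approximate solution. This vector is used only in the analysis.

**Lemma 3.3.** *If $\omega_k\le1$, then $\|g_k\|\le\omega_k^{2/3}$. Moreover, for every $\theta\in(0,1]$ there is $u\in\mathcal H$ with*
$$\|u\|\le\theta\omega_k^{1/3}\qquad\text{and}\qquad\|g_k+H_ku\|\le\omega_k/\theta.$$

*Proof.* We drop the index $k$. If $\|g\|\le2P/\delta$, then $\|g\|\le\omega\le\omega^{2/3}$, and $u=0$ works. Otherwise, (3.1) gives $\|g\|^{3/2}\le(2L)^{3/4}P^{3/4}\le\omega$, which proves the first claim.

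In this second case, put $\sigma=\sqrt P/\theta^2$ and
$$u=-(A+\sigma I)^{-1}g=(A+\sigma I)^{-1}As.$$
Since $A\succeq0$, we have $\|u\|\le\|s\|\le\delta$. Since $a^2/(a+\sigma)^2\le a/(4\sigma)$ for $a\ge0$, we also have
$$\|u\|^2\le\frac{\langle s,As\rangle}{4\sigma}\le\frac P\sigma=\theta^2\sqrt P.$$
Thus $\|u\|\le\theta P^{1/4}\le\theta\omega^{1/3}$.

The vector $g+(H+(\lambda+\sigma)I)u$ is zero in the exact variant. In the Lanczos variant, its norm is at most $\|r\|$ by (2.3). Using (2.2) and (3.1), we obtain
$$\|g+Hu\|\le\|g\|^{3/2}+\lambda\delta+\sigma\|u\|\le(2L)^{3/4}P^{3/4}+\frac{2P}\delta+\frac{P^{3/4}}\theta\le\frac\omega\theta.\qquad∎$$

The usual lower bound on the radius is of order $\epsilon$. At accepted steps, we need a bound of order $\sqrt\epsilon$. Let $S_N$ denote the number of accepted steps with index below $N$.

**Lemma 3.4.** *Suppose that $\|g_k\|>\epsilon$ for all $k\le N$. Then $\delta_k\ge c\sqrt\epsilon$ for every accepted step $k<N$, and*
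$$N\le C\big(S_N+\log(1/\epsilon)\big).$$

*Proof.* Fix a constant $C_1$. By (3.1) and the bound $\delta_k\le\delta_{\max}$,
$$P_k\le C_1t^3\ \text{ and }\ 0<t\le\delta_k\quad\Longrightarrow\quad\|g_k\|\le Ct^{3/2}.\tag{3.4}$$
The radius can decrease only when $\rho_k<\eta_2$. In that case, (3.2) and (3.4) give $\delta_{k+1}\ge\gamma_1\|s_k\|\ge c\epsilon^{2/3}$. Therefore $\delta_N\ge c\epsilon^{2/3}$. The update rule also gives
$$\delta_N\le\delta_0\gamma_3^{S_N}\gamma_2^{N-S_N},\tag{3.5}$$
and the bound on $N$ follows.

Now suppose that step $k<N$ is accepted and that $P_k\le C_1t^3$ for some $t\in[\|s_k\|,\delta_k]$. By (2.2) and (3.4), $\|r_k\|\le Ct^{9/4}\le Ct^2$. By (3.1), $\lambda_k\|s_k\|\le2P_k/\delta_k\le Ct^2$. Hence
$$\epsilon<\|g_{k+1}\|\le\|r_k\|+\lambda_k\|s_k\|+\tfrac M2\|s_k\|^2\le Ct^2,\tag{3.6}$$
so $t\ge c\sqrt\epsilon$.

We prove the radius bound by induction over the accepted steps $k<N$. The case $k=0$ is immediate. For $k\ge1$, there are three cases.

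1. Step $k-1$ was rejected. Lemma 3.2 gives $P_k\le P_{k-1}\le C\|s_{k-1}\|^3\le C\gamma_1^{-3}\delta_k^3$. Apply (3.6) with $t=\delta_k$.
2. Step $k-1$ was accepted with $\rho_{k-1}<\eta_2$. By (3.2), we may apply (3.6) to that step with $t=\|s_{k-1}\|$. Then $\delta_k\ge\gamma_1\|s_{k-1}\|\ge c\sqrt\epsilon$.
3. Step $k-1$ had $\rho_{k-1}\ge\eta_2$. Then $\delta_k\ge\delta_{k-1}$, and the induction hypothesis applies with no loss in the constant. ∎

### 3.2 A second-order Sard theorem

For $G,U,R\ge0$, define
$$\Sigma(G,U,R):=\Big\{x\in\mathcal X:\ \|g(x)\|\le G\ \text{ and }\ \min_{\|u\|\le U}\|g(x)+H(x)u\|\le R\Big\}.$$
Our aim is to cover $f(\Sigma(G,U,R))$ by a small number of short intervals.

We begin with polynomials, using two standard facts [12, Chapters 3, 6, and 7].

- *Choice.* A semialgebraic family of nonempty sets admits a semialgebraic selection.
- *Uniform monotonicity.* For a semialgebraic family of maps of one real variable, there is a number $N_0$ with the following property. The domain of each map splits into at most $N_0$ points and open intervals, and on each interval every component of the map is $C^1$ and monotone.

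**Lemma 3.5.** *There is $N_0=N_0(d,p)$ for which the following holds. Let $\pi$ be a polynomial of degree less than $p$ in at most $d$ variables, and let $Q$ be a closed cube of side at most $h$. Let $V$ be the set of values $\pi(y)$ at points $y\in Q$ for which some $u$ satisfies*
$$\|\nabla\pi(y)\|\le G,\qquad\|u\|\le U,\qquad\|\nabla\pi(y)+\nabla^2\pi(y)u\|\le R.$$
*Then $V$ is a union of at most $N_0$ points and intervals, each of length at most $d(hR+2GU)$.*

*Proof.* Treat the coefficients of $\pi$, the cube, and $(G,U,R)$ as parameters. For each $v\in V$, select an admissible pair $(y(v),u(v))$ with $\pi(y(v))=v$, semialgebraically in $v$ and the parameters. Put $w(v)=\nabla\pi(y(v))$. Split $V$ into at most $N_0$ points and open intervals on which all components of $y$ and $w$ are $C^1$ and monotone.

On such an interval $J$, differentiate $\pi(y(v))=v$. Since $w'=\nabla^2\pi(y)y'$ and the Hessian is symmetric,
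$$1=\langle w,y'\rangle=\langle w+\nabla^2\pi(y)u,\ y'\rangle-\langle u,w'\rangle.\tag{3.7}$$
Thus $1\le R\|y'\|+U\|w'\|$. By monotonicity, each component of $y$ has total variation at most $h$ on $J$, and each component of $w$ has total variation at most $2G$. Integration over $J$ gives the result. ∎

The next lemma reduces the problem to dimension at most $d$ while preserving approximate solvability of the Newton equation.

**Lemma 3.6.** *There are $G_0\in(0,1]$ and finitely many pairs $(Q,\phi)$ with the following properties. Each $Q$ is a closed cube of dimension at most $d$. Each $\phi$ is $C^p$ near $Q$, and is analytic if $f$ is. For every $x\in\mathcal X$ with $\|g(x)\|\le G_0$ and every $u\in\mathcal H$, there are a pair $(Q,\phi)$, a point $y\in Q$, and a vector $\hat u$ with $\|\hat u\|\le\|u\|$ such that*
$$|f(x)-\phi(y)|\le C\|g\|^2,\qquad\|\nabla\phi(y)\|\le C\|g\|,$$
$$\|\nabla\phi(y)+\nabla^2\phi(y)\hat u\|\le C\big(\|g+Hu\|+\|g\|\|u\|+\|g\|^2\big),$$
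*where $g=g(x)$ and $H=H(x)$.*

*Proof.* Let $\bar x\in\mathcal X$ be stationary, let $\mathcal N=\ker H(\bar x)$, and let $\Pi$ be the orthogonal projector onto $\mathcal N$. By Assumption 1.1(c), the spectrum of $H(\bar x)$ below $\mu$ consists of finitely many eigenvalues of finite multiplicity. Thus $H(\bar x)$ has a bounded inverse on $\mathcal N^\perp$.

The implicit function theorem gives a $C^{p-1}$ map $z$, from a neighborhood of $0$ in $\mathcal N$ into $\mathcal N^\perp$, such that $z(0)=0$ and
$$X(y):=\bar x+y+z(y)\quad\text{satisfies}\quad g(X(y))\in\mathcal N.$$
This map is analytic if $f$ is. Put $\phi=f\circ X$. The adjoint $X'(y)^*$ acts as the identity on $\mathcal N$, so $\nabla\phi=g\circ X$. In particular, $\phi$ is $C^p$. Differentiating this identity and taking adjoints gives
$$X'(y)^*H(X(y))=\nabla^2\phi(y)\,\Pi.\tag{3.8}$$

Choose a small cube $Q\subset\mathcal N$ centered at $0$. For $x$ near $\bar x$, put $y=\Pi(x-\bar x)\in Q$ and $e=x-X(y)\in\mathcal N^\perp$. Then
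$$(I-\Pi)g(x)=(I-\Pi)\int_0^1H(X(y)+te)\,e\,dt.$$
On a sufficiently small neighborhood of $\bar x$, invertibility of $H(\bar x)$ on $\mathcal N^\perp$ therefore gives $\|e\|\le C\|g(x)\|$. Since $g(X(y))\perp e$, Taylor's theorem yields the first two estimates.

For the third estimate, write
$$g(x)+H(x)u=g(X(y))+H(X(y))(e+u)+O(\|e\|^2+\|e\|\|u\|).$$
Apply $X'(y)^*$, and use (3.8) and $\Pi e=0$. This gives the estimate with $\hat u=\Pi u$.

By Assumption 1.1(b), the stationary points in $\mathcal X$ form a compact set, so finitely many of these neighborhoods cover it. By the same assumption, they contain every $x\in\mathcal X$ with $\|g(x)\|\le G_0$ when $G_0$ is small enough. ∎

We can now prove the covering theorem. For $U=0$, it is a form of Yomdin's theorem [24]. For $U>0$, its content is that the gradient bound enters only through the products $GU$ and $G^2$.

**Theorem 3.7.** *For all $G\in[0,G_0]$, $U,R\ge0$, and $h\in(0,1]$, the set $f(\Sigma(G,U,R))$ is covered by at most $Ch^{-d}$ intervals, each of length at most*
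$$C\big(GU+G^2+hR+h^{p-1}U+h^p\big).$$
*The constant $C$ does not depend on $G$, $U$, $R$, or $h$.*

*Proof.* Divide the cubes of Lemma 3.6 into at most $Ch^{-d}$ cubes of side at most $h$. On each small cube, let $\pi$ be the Taylor polynomial of $\phi$ of degree $p-1$ at the center. The errors in the value, gradient, and Hessian are at most $Ch^p$, $Ch^{p-1}$, and $Ch^{p-2}$, respectively.

For $x\in\Sigma(G,U,R)$, Lemma 3.6 then provides a point $y$ in one of the small cubes and a vector $\hat u$ with $\|\hat u\|\le U$ such that
$$|f(x)-\pi(y)|\le C(G^2+h^p),\qquad\|\nabla\pi(y)\|\le C(G+h^{p-1}),$$
$$\|\nabla\pi(y)+\nabla^2\pi(y)\hat u\|\le C\big(R+GU+G^2+h^{p-1}+h^{p-2}U\big).$$
Apply Lemma 3.5 on each small cube, and enlarge each resulting point or interval by $C(G^2+h^p)$ on both sides. ∎

### 3.3 Worst-Case Complexity

The following is our main result.

**Theorem 3.8.** *Both variants of Algorithm 1 satisfy*
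$$K(\epsilon)=O\Big(\epsilon^{-\frac12-\frac32\cdot\frac{2d-1}{2p-1}}\Big).$$
*In particular, if $f$ is $C^\infty$, then $K(\epsilon)=O(\epsilon^{-1/2-\tau})$ for every $\tau>0$. The same bounds hold for the numbers of function and gradient evaluations.*

*Proof.* Suppose that $\|g_k\|>\epsilon$ for all $k\le N$. By Lemma 3.4, it suffices to bound the number of accepted steps $k<N$.

For each such step, $\delta_k\ge c\sqrt\epsilon$. Also $\omega_k>\epsilon^{3/2}$: this follows from Lemma 3.3 if $\omega_k\le1$, and is trivial otherwise. Thus (3.3) gives
$$f_k-f_{k+1}\ge\eta_1P_k\ge c\,\omega_k\sqrt\epsilon.\tag{3.9}$$
Put $\bar\omega=G_0^{3/2}$. Since $f$ is bounded below on $\mathcal X$, at most $C\epsilon^{-1/2}$ of these steps have $\omega_k>\bar\omega$.

Group the remaining steps by the conditions $\omega_k\in(\omega/2,\omega]$, where $\omega=2^{-i}\bar\omega$ for an integer $i\ge0$ and $\omega>\epsilon^{3/2}$. Fix a group, and set
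$$\theta=\omega^{1/(2p-1)},\qquad h=\theta^2.$$
Note that $\theta\ge\omega^{1/3}>\sqrt\epsilon$. By Lemma 3.3, the iterates in this group belong to $\Sigma(G,U,R)$ with
$$G=\omega^{2/3},\qquad U=\theta\omega^{1/3},\qquad R=\omega/\theta.$$
For these choices,
$$GU=hR=h^p=\omega\theta\qquad\text{and}\qquad G^2=h^{p-1}U=\omega^{4/3}\le\omega\theta.$$
By Theorem 3.7, the objective values in the group lie in at most $C\theta^{-2d}$ intervals of length $C\omega\theta$. By (3.9) and monotonicity of $\{f_k\}$, any two of these values differ by at least $c\,\omega\sqrt\epsilon$. The group therefore has at most
$$C\theta^{-2d}\Big(1+\frac\theta{\sqrt\epsilon}\Big)\le C\epsilon^{-1/2}\,\omega^{-\frac{2d-1}{2p-1}}$$
members. Summing this geometric series over the groups proves the bound. If $f$ is $C^\infty$, we may take $p$ as large as we wish, since $d$ does not depend on $p$. ∎

When $\mathcal H=\mathbb R^n$, there is also a uniform version of this theorem. Suppose that the iterates lie in a cube $Q$. In place of Lemma 3.6, take $\phi=f$, $d=n$, and $G_0=1$. The constant then depends only on $n$, $p$, the size of $Q$, the algorithm's parameters, and bounds on the first $p$ derivatives of $f$ within distance $\delta_{\max}$ of $Q$.

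For methods satisfying (2.5), the case $U=0$ of Theorem 3.7 suffices.

**Theorem 3.9.** *For any sequence in $\mathcal X$ satisfying (2.5), the number of indices with $\|g_k\|>\epsilon$ is*
$$O\Big(\epsilon^{-\frac12-\frac{d-1}{p-1}}\Big).$$
*If $f$ is $C^\infty$, this number is $O(\epsilon^{-1/2-\tau})$ for every $\tau>0$.*

*Proof.* By (2.5), the number of indices with $\|g_k\|>G_0$ is bounded by a constant. For $G=2^{-i}G_0>\epsilon$, consider the indices $k\ge1$ with $\|g_k\|\in(G/2,G]$. By (2.5), their objective values differ pairwise by at least $cG^{3/2}$.

Apply Theorem 3.7 with $U=0$, $R=G$, and $h=G^{1/(p-1)}$. These values lie in at most $CG^{-d/(p-1)}$ intervals of length $CG^{p/(p-1)}$. Since $p/(p-1)\le3/2$, there are at most
$$CG^{-\frac d{p-1}+\frac p{p-1}-\frac32}=CG^{-\frac12-\frac{d-1}{p-1}}$$
such indices. Summation over $G$ completes the proof. ∎

It remains to count Hessian-vector products. The next theorem requires no bound on the condition number of $A_k$.

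**Theorem 3.10.** *At every iterate with $\|g_k\|>\epsilon$, the Lanczos variant of Algorithm 1 performs $O(\log(1/\epsilon))$ Hessian-vector products. The same is true of I-TRACE when the assumptions of [10] also hold. The constants do not involve $\dim\mathcal H$ except through the quantities in these assumptions. In particular, if $f$ is $C^\infty$, each method reaches $\|g_k\|\le\epsilon$ after $O(\epsilon^{-1/2-\tau})$ products, for every $\tau>0$.*

*Proof.* For Algorithm 1, the right-hand side of (2.2) is at least $\frac12\epsilon^{3/2}$. Apply Lemma 3.1 with $i=0$ and
$$\ell=1+\Big\lceil\tfrac12\sqrt\kappa\,\max\big\{0,\ \log(4L\kappa\delta_{\max}\epsilon^{-3/2})\big\}\Big\rceil.$$
Since $\log(1/\varrho)\ge2/\sqrt\kappa$, condition (2.2) holds after at most $(\nu+1)(\ell+1)$ products.

I-TRACE enlarges its Krylov subspace in two consecutive phases. In both phases, each tested step solves a trust-region subproblem over the current subspace. Each phase ends, at the latest, when $\|r\|\le\xi_1\|s\|^2$, where $\xi_1>0$ is a parameter. We use the following bounds from [10, §§2 and 3.2].

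- In the first phase, $\|s\|\ge\min\{\delta_k,\|g_k\|/L\}$, and $\delta_k\ge\|s_{k-1}\|\ge c\|g_k\|^{1/2}$ for $k\ge1$.
- In the second phase, $\lambda\le\sigma_{\max}\|s\|$ for a constant $\sigma_{\max}$. By (2.1), this gives $\|g_k\|\le(L+\sigma_{\max}\|s\|)\|s\|$.

In either case, $\|s\|\ge c\epsilon$. Choose $\ell=O(\log(1/\epsilon))$ so that $2L\kappa\varrho^{\ell-1}\le c\,\xi_1\epsilon$. By Lemma 3.1, each phase ends within $(\nu+1)(\ell+1)$ further indices. The last assertion follows from Theorems 3.8 and 3.9. ∎

### 3.4 Convergence of Objective Values

For analytic functions, identity (3.7) also gives a pointwise inequality of Łojasiewicz type. We use two facts about globally subanalytic sets and functions [13]. They admit selections, as in the semialgebraic case. Also, a function of one variable has a convergent Puiseux expansion at $0^+$. The latter fact implies that such a function $w$ satisfies $|w'(v)|\le C|w(v)|/v$ for small $v>0$.

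**Lemma 3.11.** *Let $f$ be real analytic, and let $f_*\in\mathbb R$. There are $G_1\in(0,1]$ and $v_0>0$ such that*
$$f(x)-f_*\le C\big(\|g+Hu\|+\|g\|\|u\|+\|g\|^2\big)$$
*for all $u\in\mathcal H$ and all $x\in\mathcal X$ with $\|g(x)\|\le G_1$ and $f(x)\le f_*+v_0$.*

*Proof.* For a pair $(Q,\phi)$ from Lemma 3.6, put
$$\Psi(y,u)=\|\nabla\phi(y)+\nabla^2\phi(y)u\|+\|\nabla\phi(y)\|\|u\|.$$
We claim that $\Psi(y,u)\ge cv$ whenever $y\in Q$ and $v=\phi(y)-f_*$ is small and positive. There is nothing to prove unless $\phi(Q)$ contains an interval immediately to the right of $f_*$.

In that case, let $\psi(v)$ be the infimum of $\Psi$ subject to $y\in Q$ and $\phi(y)=f_*+v$. Select a globally subanalytic pair $(y(v),u(v))$ satisfying these constraints and $\Psi\le\psi(v)+v^2$. Put $w=\nabla\phi\circ y$. The Puiseux expansions give $\|y'\|\le C/v$ and $\|w'\|\le C\|w\|/v$. Identity (3.7), with $\phi$ in place of $\pi$, then yields
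$$1\le C\,\frac{\psi(v)+v^2}{v}.$$
This proves the claim for small $v$.

Now let $x$ and $u$ be as in the statement, and take $y$ and $\hat u$ from Lemma 3.6. If $\phi(y)\le f_*$, then $f(x)-f_*\le C\|g\|^2$. Otherwise, $0<\phi(y)-f_*\le v_0+CG_1^2$. For small $v_0$ and $G_1$, the claim gives $\phi(y)-f_*\le C\Psi(y,\hat u)$. The three estimates in Lemma 3.6 finish the proof. ∎

Near a local minimizer, third derivatives are small along directions of low curvature. This allows the traditional method to maintain a larger radius. The constants in the next theorem may depend on the run.

**Theorem 3.12.** *Suppose that $f$ is real analytic and that every limit point of the iterates of Algorithm 1 is a local minimizer. Let $f_*=\lim f_k$. Then $f_k-f_*\le\epsilon$ after $O(\epsilon^{-3/8})$ iterations.*

*Proof.* Put $F_k=f_k-f_*$. By Lemma 3.4, infinitely many steps are accepted, so $F_k>0$ for all $k$.

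If $\omega_k$ and $F_k$ are small, then Lemma 3.3 with $\theta=1$ and Lemma 3.11 give $F_k\le C\omega_k$. This inequality is trivial when $\omega_k$ is bounded away from zero. Since $F_k\to0$, it holds for all $k$ after $C$ is enlarged. By (3.3),
$$P_k\ge c\min\{F_k^{4/3},\ F_k\delta_k\}.\tag{3.10}$$

We claim that $\|s_k\|\ge cF_k^{3/8}$ whenever $\rho_k<\eta_2$. Otherwise, $\|s_k\|/F_k^{3/8}\to0$ along a subsequence of such iterations. By (3.2) and (3.4), $g_k\to0$ along this subsequence. By Assumption 1.1(b), we may suppose that it converges. Its limit is a local minimizer with value $f_*$. In a ball about this limit, $f\ge f_*$ and $D^4f$ is bounded.

Drop the index $k$, and put
$$D=\tfrac16D^3f(x)[s,s,s],\qquad t=F^{1/4}/\|s\|.$$
Then $t\to\infty$ and $t\|s\|\to0$. By (2.1) and (3.1), both $-\langle g,s\rangle$ and $\langle s,Hs\rangle$ are at most $2P$. Taylor's theorem gives
$$0\le f(x-ts)-f_*\le CF+2tP+t^2P-t^3D.$$
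Hence $D\le CF^{1/4}\|s\|^3+3P/t$. On the other hand, $\rho<\eta_2$ implies $(1-\eta_2)P\le D+C\|s\|^4$. Since $t\to\infty$ and $\|s\|\le F^{1/4}$, it follows that
$$P\le CF^{1/4}\|s\|^3.$$
Eventually $\|s\|\le F^{1/3}$, so (3.10) gives $P\ge cF\|s\|$. Thus $\|s\|^2\ge cF^{3/4}$, a contradiction. This proves the claim.

The claim and the radius update imply that $\delta_k\ge cF_k^{3/8}$ for all $k$. By (3.10), every accepted step then satisfies $F_k-F_{k+1}\ge cF_k^{11/8}$. Consequently, at most $Cv^{-3/8}$ accepted steps have $F_k\in(v/2,v]$. Summing over dyadic values of $v$ bounds the number of accepted steps with $F_k>\epsilon$ by $C\epsilon^{-3/8}$. Inequality (3.5) accounts for the rejected steps. ∎

## 4 Lower Bounds

We now show that the exponent $1/2$ cannot be reduced. The examples are fixed polynomials with bounded sublevel sets and minimum value zero.

### 4.1 The traditional method

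The example is a curved valley of Rosenbrock type with a very flat floor. The curvature of the valley limits the steps and keeps the iterates off its floor.

**Theorem 4.1.** *Fix the parameters of Algorithm 1, including $\delta_0$. For an integer $q\ge3$, let*
$$f(z,y)=10^{-3}\Big(\tfrac12(z-y^2)^2+\frac{y^{2q}}{2q}\Big).$$
*There is a starting point from which both variants satisfy*
$$K(\epsilon)\ge c\,\epsilon^{-\frac12+\frac3{4q-2}}$$
*for all small $\epsilon$. They also need at least $c\,\epsilon^{-\frac13+\frac2{3q}}$ iterations to reach $f_k\le\epsilon$.*

*Proof.* The exact variant is invariant under scaling of $f$, so we first omit the factor $10^{-3}$. Define
$$\psi(y)=\frac{y^{2q}}{2q},\qquad a=y^{(2q-1)/3},\qquad w=y^2-z.$$
Then $\psi'=a^3$. Also, $a=o(y)$ and $\psi''=o(a^2)$ as $y\to0^+$. Put $c_0=\min\{1/6,\ \gamma_1(1-\eta_2)^{1/3}\}$.

We start with a small $y_0>0$ and $w_0=a_0^2$. We prove that the conditions
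$$0<y\le y_0,\qquad\tfrac15c_0^2a^2\le w\le5a^2,\qquad\delta\ge c_0a\tag{4.1}$$
are preserved. All asymptotic estimates below are uniform under (4.1) as $y_0\to0$.

*The trial step.* Let $\mathbf n=(1,-2y)^T$ and $\chi=2w+\psi''$, so that $2w\le\chi\le11a^2$. Then
$$g=-w\mathbf n+a^3e_2,\qquad H=\mathbf n\mathbf n^T+\chi e_2e_2^T.$$
Write $s=(t,-b)^T$ and $\alpha=\langle\mathbf n,s\rangle=t+2yb$. The equation $(H+\lambda I)s=-g$ becomes
$$\alpha=w-\lambda t,\qquad a^3=\chi b+\lambda(b-2yt).\tag{4.2}$$
The first equation gives $(1+\lambda)t=w-2yb$. Substituting into the second gives
$$b\Big(\chi+\lambda+\frac{4\lambda y^2}{1+\lambda}\Big)=a^3+\frac{2\lambda yw}{1+\lambda}.$$
Thus $b>0$ and $|t|\le w+2yb$.

If $\lambda=0$, then $b=a^3/\chi\ge a/11$. If $\lambda>0$, then $\delta=\|s\|\le w+(1+2y)b$, so $b\ge\delta/2$. In both cases $b\ge c_0a/2$, and hence $t=o(b)$.

Now (4.2) gives $b\le a^3/(2w)=O(a)$ and $\lambda b\le2a^3$. Therefore $\lambda t=o(a^3)$ and $\alpha>0$. At the trial point, the value of $w$ is
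$$w_+=w-\alpha+b^2=b^2+\lambda t=b^2(1+o(1)).\tag{4.3}$$

*The radius.* Direct expansion, together with $\psi'''\ge0$ on $[y-b,y]$, gives
$$f(x+s)-m(s)\le\tfrac12b^4-\alpha b^2\le\tfrac12b^4.$$
By (2.1) and (3.1),
$$P\ge-\tfrac12\langle g,s\rangle=\tfrac12(w\alpha+a^3b)\ge\tfrac12a^3b.$$
Hence $\rho<\eta_2$ implies $b>(1-\eta_2)^{1/3}a$, and the next radius is then at least $\gamma_1b\ge c_0a$. Since $a$ does not increase, the last condition in (4.1) is preserved.

*Accepted steps.* We claim that an accepted step has $b\le2a$. If $w\ge a^2$, then $b\le a^3/(2w)\le a/2$. If $w<a^2$, then the decrease in $f$ and the convexity of $\psi$ give $w_+^2\le a^4+2a^3b$. For $b>2a$, the right-hand side is less than $5b^4/16$, which contradicts (4.3).

Thus $c_0a/2\le b\le2a$. Since $b=o(y)$, the new value of $a$ is $a(1+o(1))$. By (4.3), all conditions in (4.1) are preserved.

*The Lanczos variant.* Under (4.1), we have $\|g\|=w(1+o(1))$, $\langle\mathbf n,g\rangle=-w(1+o(1))$, and $\langle g,Hg\rangle=\|g\|^2(1+o(1))$. The step at index $j=0$ is therefore interior and has norm $w(1+o(1))$. Furthermore,
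$$\beta_1\|g\|^2=|\det[g,Hg]|=\big|w\chi(2yw+a^3)+a^3\langle\mathbf n,g\rangle\big|=wa^3(1+o(1)).$$
By (2.3), the residual of this step has norm $a^3(1+o(1))$.

After restoring the factor $10^{-3}$, the residual has norm $10^{-3}a^3(1+o(1))$. The tolerance in (2.2) is at most
$$(5\cdot10^{-3})^{3/2}a^3(1+o(1))<\tfrac12\cdot10^{-3}a^3.$$
The test fails at $j=0$, so the Lanczos variant uses all of $\mathbb R^2$ and takes the exact step.

*Counting iterations.* Each iteration reduces $y$ by at most $2y^{(2q-1)/3}\le y/2$. To reach $y\le Y$ for small $Y$, the sequence must first enter $(2Y,4Y]$. It then needs at least $cY^{-(2q-4)/3}$ further iterations.

Since $\|g\|\ge10^{-3}w\ge ca^2$, the condition $\|g\|\le\epsilon$ requires $y\le C\epsilon^{3/(4q-2)}$. The condition $f\le\epsilon$ requires $y\le C\epsilon^{1/(2q)}$. Substituting these two values of $Y$ proves the theorem. ∎

### 4.2 Methods with a cubic decrease condition

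For the other methods, the acceptance condition alone limits the steps.

**Theorem 4.2.** *Let $f(y)=y^{2q}/(2q)$ on $\mathbb R$, with an integer $q\ge2$, and let $y_0>0$ be sufficiently small. For small $\epsilon$, every sequence satisfying (2.4) needs at least $c\,\epsilon^{-\frac12+\frac1{2q-1}}$ steps to reach $|f'|\le\epsilon$. It needs at least $c\,\epsilon^{-\frac12+\frac3{4q}}$ steps to reach $f\le\epsilon$.*

*Proof.* By (2.4), the sequence $|y_k|$ is nonincreasing. By (2.4) and convexity,
$$|y_{k+1}-y_k|\le\eta^{-1/2}|y_k|^{q-1/2}\le\tfrac12|y_k|.$$
As in the preceding proof, reaching $|y|\le Y$ takes at least $cY^{-(q-3/2)}$ steps. Take $Y=\epsilon^{1/(2q-1)}$ and $Y=(2q\epsilon)^{1/(2q)}$, respectively. ∎

Letting $q\to\infty$ in Theorems 4.1 and 4.2 shows that the exponent $1/2$ in Theorems 3.8 and 3.9 is sharp. For $q\ge7$, the objective-value exponent in Theorem 4.2 exceeds $3/8$. Thus TRACE, I-TRACE, and ARC can be slower on the single function $y^{14}/14$ than the traditional method is on any problem covered by Theorem 3.12.

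## 5 Conclusion

On infinitely differentiable problems with bounded iterates, the exact worst-case exponent for approximate first-order stationarity is $1/2$, both for the traditional trust-region method and for ARC and I-TRACE. The modifications that improve the standard exponent from $2$ to $3/2$ bring no gain in exponent on these problems. On analytic problems whose iterates accumulate at local minimizers, they worsen the worst-case rate in objective value. These results offer one explanation for the good practical performance of traditional methods.

Three questions remain open. We have not shown that the exponents for finite $p$ are sharp. The objective-value exponent of the traditional method is located only within $[1/3,3/8]$. Finally, Lemma 3.4 uses the accuracy of boundary steps, so our analysis does not cover the Steihaug–Toint truncation.

## References

1. P.-A. Absil, R. Mahony, and B. Andrews. Convergence of the iterates of descent methods for analytic cost functions. *SIAM J. Optim.* 16, 2005.
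2. Y. Carmon, J. C. Duchi, O. Hinder, and A. Sidford. Lower bounds for finding stationary points I. *Math. Program.* 184, 2020.
3. C. Cartis, N. I. M. Gould, and Ph. L. Toint. On the complexity of steepest descent, Newton's and regularized Newton's methods for nonconvex unconstrained optimization problems. *SIAM J. Optim.* 20, 2010.
4. C. Cartis, N. I. M. Gould, and Ph. L. Toint. Adaptive cubic regularisation methods for unconstrained optimization. Part II. *Math. Program.* 130, 2011.
5. C. Cartis, N. I. M. Gould, and Ph. L. Toint. Worst-case evaluation complexity and optimality of second-order methods for nonconvex smooth optimization. arXiv:1709.07180.
6. A. R. Conn, N. I. M. Gould, and Ph. L. Toint. *Trust-Region Methods*. SIAM, 2000.
7. F. E. Curtis and D. P. Robinson. Regional complexity analysis of algorithms for nonconvex smooth optimization. arXiv:1802.01062.
8. F. E. Curtis, D. P. Robinson, C. W. Royer, and S. J. Wright. Trust-region Newton-CG with strong second-order complexity guarantees for nonconvex optimization. *SIAM J. Optim.* 31, 2021.
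9. F. E. Curtis, D. P. Robinson, and M. Samadi. A trust region algorithm with a worst-case iteration complexity of $O(\epsilon^{-3/2})$ for nonconvex optimization. *Math. Program.* 162, 2017.
10. F. E. Curtis and Q. Wang. Worst-case complexity of TRACE with inexact subproblem solutions for nonconvex smooth optimization. arXiv:2204.11322.
11. S. Demko, W. F. Moss, and P. W. Smith. Decay rates for inverses of band matrices. *Math. Comp.* 43, 1984.
12. L. van den Dries. *Tame Topology and O-minimal Structures*. Cambridge University Press, 1998.
13. L. van den Dries and C. Miller. Geometric categories and o-minimal structures. *Duke Math. J.* 84, 1996.
14. N. I. M. Gould, S. Lucidi, M. Roma, and Ph. L. Toint. Solving the trust-region subproblem using the Lanczos method. *SIAM J. Optim.* 9, 1999.
15. S. Gratton, A. Sartenaer, and Ph. L. Toint. Recursive trust-region methods for multiscale nonlinear optimization. *SIAM J. Optim.* 19, 2008.
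16. S. Gratton, C.-K. Sim, and Ph. L. Toint. Refining asymptotic complexity bounds for nonconvex optimization methods, including why steepest descent is $o(\epsilon^{-2})$ rather than $O(\epsilon^{-2})$. arXiv:2408.09124.
17. O. Hinder and Y. Jiang. Asymptotic lower bounds for continuous optimization. arXiv:2609.34303.
18. K. Kurdyka. On gradients of functions definable in o-minimal structures. *Ann. Inst. Fourier* 48, 1998.
19. Yu. Nesterov and B. T. Polyak. Cubic regularization of Newton method and its global performance. *Math. Program.* 108, 2006.
20. J. Nocedal and S. J. Wright. *Numerical Optimization*, second edition. Springer, 2006.
21. D. Noll and A. Rondepierre. Convergence of linesearch and trust-region methods using the Kurdyka–Łojasiewicz inequality. In *Computational and Analytical Mathematics*, Springer, 2013.
22. Q. Rebjock and N. Boumal. Fast convergence of trust-regions for non-isolated minima via analysis of CG on indefinite matrices. arXiv:2311.07404.
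23. L. Simon. Asymptotics for a class of non-linear evolution equations, with applications to geometric problems. *Ann. of Math.* 118, 1983.
24. Y. Yomdin. The geometry of critical and near-critical values of differentiable mappings. *Math. Ann.* 264, 1983.
25. D. Zhou. Sharp first-order lower bounds for higher-order smooth nonconvex optimization. arXiv:2606.05438.
26. H. Zhou, M. Sugiyama, and T. Suzuki. Finding stationary points under higher-order smoothness: trapping algorithms and first-order lower bounds. arXiv:2610.02791.
27. Y. Zhou, Z. Wang, and Y. Liang. Convergence of cubic regularization for nonconvex optimization under KŁ property. arXiv:1808.07382.
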